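\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hy}{\mathbb H}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Countable Random Sets: Stationarity and Equivariant Constructiveness}

\begin{abstract}
Every stationary constructive countable random set in $\R^d$, dense or not, can be coupled so as to coincide with a union of countably many jointly stationary point processes of finite intensity. If the set obeys a zero-one law, these processes can be chosen as factors of a single Poisson process. Among non-discrete, non-compact, locally compact second countable groups, the first statement characterises the treeable groups and the second the amenable groups.

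In the final section we turn to the coarser ``hit or miss'' law. We prove an existence theorem of Choquet type for constructive countable random sets, and determine on every such group the hitting functions of unions of jointly stationary point processes.

\vspace{2mm}
\noindent Keywords: Amenability; Choquet theorem; constructiveness; countable dense random sets; couplings; hitting functions; Poisson factors; stationarity; treeability

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60G55; 60D05 Secondary 37A20; 28A12
\end{abstract}

\subsection{Introduction}

In what follows $S$ is a Polish space with Borel $\sigma$-field $\mathcal S$, and $G$ is a non-compact, locally compact, second countable group acting continuously on $S$. The main case is $S=G=\R^d$. We fix a probability measure $m$ on $G$ that is equivalent to Haar measure.

We use the terminology of Kingman \cite{kingman} and Herriger \cite{herriger}. A \emph{countable random set} (cr-set) $\pi$ is a random countable subset of $S$ whose counts $|\pi\cap A|$, $A\in\mathcal S$, are measurable. The joint law $P_\pi$ of the counts is determined by the \emph{hitting function} $T_\pi(A)=P(\pi\cap A\neq\emptyset)$. A cr-set is \emph{constructive} if it is a countable union of finite cr-sets. By the selection theorem of \cite{herriger}, this means that it can be enumerated by random variables. To dispose of the empty set we tacitly add one isolated, $G$-fixed point to $S$ and to every cr-set. A constructive cr-set is then the range $[x]=\{x(1),x(2),\ldots\}$ of a random element $x$ of $X:=S^\N$. We write $\nu$ for the law of $x$.

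For dense sets $P_\pi$ says little, as Kendall \cite{kendall} showed. It does not even distinguish the times of Brownian local minima from the randomly shifted rationals. Tsirelson \cite{tsirelson} therefore introduced a finer notion: two constructive cr-sets are \emph{strongly equal in law}, as we shall say, if they can be coupled so as to be almost surely equal. (An earlier approach through filtrations is due to Aldous and Barlow \cite{aldous}.) Let $\I$ be the $\sigma$-field of \emph{symmetric} sets, that is, of Borel sets $A\subseteq X$ for which $1_A(x)$ depends only on $[x]$. Strong equality in law is the same as agreement on $\I$; see Lemma \ref{coupling}.

\begin{definition}
A constructive cr-set is \emph{stationary} if $g\nu=\nu$ on $\I$ for all $g\in G$. It \emph{obeys the zero-one law} if $\nu(A)\in\{0,1\}$ for all $A\in\I$.
\end{definition}

Brownian local minima, infinite samples from $m$, and cosets $\gamma\Gamma$ of a countable dense subgroup $\Gamma\subseteq G$ with $\gamma\sim m$ have both properties. Tsirelson \cite{tsirelson} identified the stationary dense sets on the circle that have independent fragments: they are infinite samples. We know of no earlier structure theorem without an independence assumption.

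The difficulty is that stationarity supplies a separate coupling for each $g$, and these couplings need not be compatible. No measure-preserving action is given, so the Palm calculus and the ergodic theory of point processes are not available. Our first theorem shows that in $\R^d$ such an action can always be found.

\begin{theorem}\label{euclid}
Let $\pi$ be a stationary constructive cr-set in $\R^d$.
\begin{enumerate}
\item[a)] There are disjoint, jointly stationary point processes $\xi_1,\xi_2,\ldots$ of finite intensity whose union is strongly equal in law to $\pi$.
\item[b)] If $\pi$ obeys the zero-one law, then all $\xi_k$ can be chosen as translation-equivariant functions of one homogeneous Poisson process.
\end{enumerate}
\end{theorem}

The converse of a) is obvious. So the stationary constructive cr-sets are, in law, exactly the projections to $\R^d$ of stationary point processes on $\R^d\times\N$.

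To find the exact range of both statements we need some vocabulary. A \emph{$G$-system} is a standard Borel space $\Omega$ with a Borel $G$-action and an invariant probability measure. Invariant null sets may always be discarded. A cr-set $[f(\omega)]$, with $f:\Omega\to X$ Borel, is \emph{equivariant} if $[f(g\omega)]=g[f(\omega)]$ for all $g$ and $\omega$. It is a \emph{realisation} of $\pi$ if it is also strongly equal in law to $\pi$. For proper actions, such as $S=G$, having a realisation is equivalent to the conclusion of a) (Proposition \ref{superposition}). On Wiener space, equivariance, stationarity in our sense and invariance of $P_\pi$ are three notions of stationarity distinguished by Vidmar and Warren \cite{vidmar}.

A \emph{cross section} of a free $G$-system $W$ is a Borel set $Y\subseteq W$ that meets every orbit and satisfies $Uy\cap Y=\{y\}$, $y\in Y$, for some neighbourhood $U$ of the identity $e$. The group $G$ is \emph{treeable} if, for some $W$ and $Y$, the traces of the orbits on $Y$ are the components of an acyclic Borel graph. Amenable groups are treeable, and so are $\mathrm{SL}_2(\R)$ and the isometry group of the hyperbolic plane $\Hy^2$ \cite{cgmt}. The groups $\mathrm{SL}_d(\R)$ and $\mathrm{Isom}(\Hy^d)$, $d\geq3$, are not. Indeed, treeability passes to lattices \cite{cgmt}, and their lattices are non-amenable with vanishing first $\ell^2$-Betti number, which rules it out \cite[Proposition 6.10]{gaboriau}.

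\begin{theorem}\label{treeable}\leavevmode
\begin{enumerate}
\item[a)] If $G$ is treeable, every stationary constructive cr-set in $S$ has a realisation.
\item[b)] If $G$ is neither discrete nor treeable, there is a stationary constructive cr-set in $G$ that obeys the zero-one law and has no realisation.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec-trees}. Treeability is known to govern other lifting problems. Lupini \cite{lupini} characterises treeable equivalence relations by a lifting property. Frisch, Kechris and Shinko \cite{fks} study lifts of actions of countable groups on quotients by countable equivalence relations, and show that treeability is necessary for all outer actions to lift. Their result is the closest one we know. In our problem the group and the equivalence classes are uncountable.

For amenable groups one can say much more about the systems that carry a realisation. The action of $G$ on the measure algebra of $(\I,\nu)$ is represented by a $G$-system $(Z,\lambda)$, which we construct in Section \ref{sec-factor} and call the \emph{classical factor} of $\pi$. For a locally finite point process it is the process itself. Under the zero-one law it is a single point. The \emph{Poisson system} is the Poisson process on $G\times[0,\infty)$ whose intensity is left Haar measure times Lebesgue measure. We call $\pi$ a \emph{Poisson factor} if it has a realisation on this system.

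\begin{theorem}\label{amenable}\leavevmode
\begin{enumerate}
\item[a)] Let $G$ be amenable and let $\pi$ be a stationary constructive cr-set in $S$ with classical factor $Z$. Then $\pi$ has a realisation on $Z\times W$ for every free $G$-system $W$.
\item[b)] In this situation $\pi$ is a Poisson factor if and only if $Z$ is a factor of the Poisson system. In particular, the zero-one law suffices.
\item[c)] If $G$ is neither discrete nor amenable, there is a stationary constructive cr-set in $G$ that obeys the zero-one law and is not a Poisson factor.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec-amenable}. No entropy condition is placed on $W$. For instance, Brownian local minima have a realisation on an irrational flow on the torus. For cosets of $\mathbb Z+\sqrt2\,\mathbb Z$ in $\R$, part a) follows from Rudolph's representation of flows \cite{rudolph}.

\begin{example}\label{unit}{\bf (Unit Distance Tree)}
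Let $S$ be $\R^d$ or $\Hy^d$ with $d\geq2$, and let $G$ be its isometry group. Start from a random point with a density. Give it infinitely many independent children, uniformly distributed on the unit sphere around it, and continue in the same way with every child. The set $\pi$ of all points obtained is stationary and obeys the zero-one law. In $\R^d$ it is a Poisson factor. In $\Hy^2$ it is strongly equal in law to a union of jointly stationary point processes. In $\Hy^d$, $d\geq3$, it is not.
\end{example}

The example is discussed after the other proofs, in Section \ref{sec-hitting}. That section is otherwise concerned with the coarser law $P_\pi$. The uniqueness theorems of \cite{herriger} leave open which functions occur as hitting functions, and how constructiveness can be read off from $P_\pi$. The next theorem answers both questions. Recall that $T$ is \emph{completely alternating} if
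\[
\sum_{J\subseteq\{1,\ldots,n\}}(-1)^{|J|}\,T\Big(A_0\cup\bigcup_{j\in J}A_j\Big)\leq0
\qquad\text{for all } n\geq1,\ A_0,\ldots,A_n\in\mathcal S .
\]

\begin{theorem}\label{choquet}
A function $T:\mathcal S\to[0,1]$ is the hitting function of a constructive cr-set if and only if it is completely alternating, is continuous from below, and vanishes on the null sets of some finite measure.
\end{theorem}

For random closed sets the existence theorem goes back to Choquet \cite{choquet}; see Ross \cite{ross} and Ter\'an \cite{teran} for extensions. Domination by a measure was used as a criterion for countability by Mokobodzki \cite{mokobodzki}, who starts from a set with a measurable graph. Here only the function $T$ is given.

Finally, the obstruction in Theorem \ref{treeable} b) is invisible to $P_\pi$.

\begin{theorem}\label{weak}
For every $G$ the following statements hold.
\begin{enumerate}
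\item[a)] If $\pi$ is constructive and $T_\pi$ is $G$-invariant, then $P_\pi=P_{\pi'}$ for some equivariant cr-set $\pi'$.
\item[b)] Let $S=G$. A function $T:\mathcal S\to[0,1]$ is the hitting function of a countable union of jointly stationary point processes of finite intensity if and only if it is completely alternating, continuous from below and left-invariant, and vanishes on Haar null sets.
\end{enumerate}
\end{theorem}

\subsection{Couplings and Cross Sections}\label{sec-tools}

The descriptive set theory we need is in \cite{kechris}. Put $E:=\{(x,x')\,|\,[x]=[x']\}$, a Borel equivalence relation on $X$. Kellerer's duality theorem (\cite{kellerer}, as stated in \cite[Section 3]{tsirelson}) says that, for probability measures $\alpha,\beta$ on $X$, the supremum of $\kappa(E)$ over their couplings $\kappa$ equals
\[
\inf\{\alpha(A_1)+\beta(A_2)\,|\,A_1,A_2\text{ Borel},\ E\subseteq(A_1\times X)\cup(X\times A_2)\}.
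\]
The following consequence is known, compare \cite{tsirelson,pratelli}. By a \emph{partial coupling} of finite measures $\alpha,\beta$ we mean a measure on $E$ whose marginals are at most $\alpha$ and $\beta$.

\begin{lemma}\label{coupling}
Let $\alpha,\beta$ be finite measures on $X$.
\begin{enumerate}
\item[a)] If $0$ is their only partial coupling, then $\alpha(A^c)=\beta(A)=0$ for some $A\in\I$.
\item[b)] They are the marginals of a measure on $E$ if and only if $\alpha=\beta$ on $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may assume that both are probability measures. The infimum above is then $0$. Take pairs $(A_1^n,A_2^n)$ with summable values. Their upper limits $A_1,A_2$ are null sets for $\alpha$ and $\beta$ respectively, and $E\cap(A_1^c\times A_2^c)=\emptyset$. So the $E$-saturations of $A_1^c$ and $A_2^c$ are disjoint analytic sets. They are separated by a set in \(\I\) \cite[Exercise 14.14]{kechris}.

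b) Necessity is clear. Suppose that $\alpha=\beta$ on $\I$. Choose a partial coupling with at least half the supremal mass, subtract its marginals, and repeat. The sum of these measures is a partial coupling, and the remainders $\alpha',\beta'$ have no non-zero partial coupling. They still agree on $\I$. By a), $\alpha'(X)=\alpha'(A)=\beta'(A)=0$, and hence $\beta'=0$ too.
\end{proof}

Free $G$-systems exist. The Poisson system is one, since the second coordinates of its points are distinct. Every free $G$-system $W$ has a cross section $Y$ \cite{sections}. Put
\[
\eta(w):=\{p\in G\,|\,p^{-1}w\in Y\}.
\]
Then $\eta(w)\neq\emptyset$ and $\eta(gw)=g\eta(w)$. The number of points of $\eta(w)$ in a given compact set is bounded uniformly in $w$. The Lusin--Novikov theorem gives Borel maps $p_k$ with $\eta(w)=\{p_k(w)\,|\,k\in\N\}$. Let $\mu$ be the mixture, with weights $2^{-k}$, of the laws of $p_k(w)^{-1}w$. This probability measure on $Y$ has no atoms, because an orbit of positive measure would give a finite Haar measure on $G$.

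If $(Z,\lambda)$ is another $G$-system, then $Z\times Y$ is a cross section of $Z\times W$, and $\lambda\otimes\mu$ is the corresponding mixture of the laws of $p_k(w)^{-1}(z,w)$. Hence, for Borel $B\subseteq Z\times Y$, the set $GB$ is Borel and
\begin{equation}\label{null}
(\lambda\otimes\mu)(B)=0\quad\Longleftrightarrow\quad GB\text{ is null in }Z\times W .
\end{equation}
We shall make choices indexed by points, edges or finite classes of a cross section, each from a non-empty section of a Borel set. By the Jankov--von Neumann theorem and (\ref{null}), these choices can be made Borel after an invariant null set is discarded. We refer to this as \emph{measurable selection}.

\begin{prop}\label{superposition}
Let $S$ be locally compact and let the action be proper. An equivariant cr-set on a free $G$-system is a disjoint union of countably many equivariant point processes, each having a bounded number of points in every compact set.
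\end{prop}

\begin{proof}
Let the cr-set be $[f(w)]$, and let the compact sets $L_l$ cover $S$. Define
\[
\xi_{k,l}(w):=\{p\cdot f(p^{-1}w)(k)\,|\,p\in\eta(w),\ f(p^{-1}w)(k)\in L_l\}.
\]
These sets are equivariant. Their union is $[f(w)]$, since $p[f(p^{-1}w)]=[f(w)]$. For compact $L$, the count $|\xi_{k,l}(w)\cap L|$ is at most the number of points of $\eta(w)$ in the compact set $\{g\,|\,gL_l\cap L\neq\emptyset\}$. Taking successive differences makes the union disjoint.
\end{proof}

Any $G$-system becomes free after multiplication by a free one. Conversely, a union of jointly stationary point processes is an equivariant cr-set on their canonical space. This gives the equivalence mentioned in the introduction.

\subsection{The Classical Factor}\label{sec-factor}

Let $\mathcal H\subseteq\I$ be the $\sigma$-field generated by the sets $\{x\,|\,[x]\cap A\neq\emptyset\}$, $A\in\mathcal S$. We treat $\I$ and $\mathcal H$ together, since the second case is needed in Section \ref{sec-hitting}.

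\begin{lemma}\label{factor}
Let $\mathcal A$ be $\I$ or $\mathcal H$, and let $\nu$ be $G$-invariant on $\mathcal A$. There are a Polish $G$-space $Z$ and an equivariant $\I$-measurable map $\zeta:X\to Z$ such that
\begin{enumerate}
\item[(i)] every set in $\mathcal A$ is $\nu$-almost equal to a set in $\sigma(\zeta)$,
\item[(ii)] $\nu$ is $G$-invariant on the $\sigma$-field generated by $\mathcal A$ and $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L^1(\nu)$ is separable, some $\mathcal A$-measurable $\psi:X\to[0,1]$ generates $\mathcal A$ up to $\nu$-null sets. By invariance, so does $x\mapsto\psi(g^{-1}x)$ for every $g$. Let $Z$ be the space of measurable functions $G\to[0,1]$, with convergence in $m$-measure and the action by left translation. Put $\zeta(x)(g):=\psi(g^{-1}x)$. This map is $\I$-measurable and equivariant.

There is a Borel function $\mathrm{ev}:Z\times G\to[0,1]$ such that $\mathrm{ev}(z,\cdot)$ represents $z$. By Fubini's theorem there is a $g$ with $\psi(g^{-1}x)=\mathrm{ev}(\zeta(x),g)$ for $\nu$-almost all $x$. This proves (i).

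The functions $\zeta_\varphi(x):=\int\varphi(g)\psi(g^{-1}x)\,m(dg)$, with $\varphi$ bounded and Borel, generate $\sigma(\zeta)$. By Fubini's theorem, $\int_A\zeta_{\varphi_1}\cdots\zeta_{\varphi_k}\,d\nu$ with $A\in\mathcal A$ depends only on the restriction of $\nu$ to $\mathcal A$. It is therefore unchanged when $\nu$ is replaced by $g\nu$. The monotone class theorem gives (ii).
\end{proof}

Let $\lambda$ be the law of $\zeta$, which is invariant by (ii). Let $\nu_z$ be the conditional law of $x$ given $\zeta(x)=z$. For $\mathcal A=\I$, the system $(Z,\lambda)$ is the classical factor.

\begin{lemma}\label{components}
Let $\pi$ be stationary and $\mathcal A=\I$.
\begin{enumerate}
\item[a)] For each $g\in G$ we have $g\nu_{g^{-1}z}=\nu_z$ on $\I$ for $\lambda$-almost all $z$.
\item[b)] For $\lambda$-almost all $z$, the measure $\nu_z$ takes only the values $0$ and $1$ on $\I$.
\end{enumerate}
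\end{lemma}

\begin{proof}
a) By Lemma \ref{coupling}, $g\nu$ and $\nu$ have a coupling on $E$. Both coordinates have the same value of $\zeta$. Conditioning on this value gives couplings of $g\nu_{g^{-1}z}$ and $\nu_z$ on $E$.

b) Let $\mathcal K$ be the set of measures on $E$ with both marginals equal to $\nu$. For $\kappa\in\mathcal K$, let $L_\kappa$ be the closed subspace of all $\varphi\in L^2(\nu)$ with $\varphi(x)=\varphi(x')$ $\kappa$-almost surely. By separability, the intersection of all $L_\kappa$ is the intersection of a sequence $L_{\kappa_n}$. Hence it equals $L_{\kappa_*}$ for $\kappa_*:=\sum_n2^{-n}\kappa_n$.

Let $1_A\in L_{\kappa_*}$ and let $\gamma$ be a partial coupling of $\nu|_A$ and $\nu|_{A^c}$. Adding to $\gamma$ its transpose and a suitable measure on the diagonal gives an element of $\mathcal K$. So $\gamma=0$. By Lemma \ref{coupling} a), $A$ belongs to $\I$ up to a null set, and hence to $\sigma(\zeta)$ up to a null set.

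Consider the stationary Markov chain $(x_n)$ for which $(x_0,x_1)$ has law $\kappa_*$. As for any stationary Markov chain, each shift-invariant event is almost surely of the form $\{x_0\in A\}$ with $1_A(x_0)=1_A(x_1)$. Thus the invariant $\sigma$-field is generated by $\zeta(x_0)$. By the ergodic decomposition theorem, the chain conditioned on $\zeta(x_0)=z$ is ergodic for almost all $z$. It has marginal $\nu_z$ and stays in one $E$-class. So $\{x_0\in A\}$ is trivial for every $A\in\I$.
\end{proof}

\subsection{Realisations and Treeability}\label{sec-trees}

On a tree, couplings prescribed along the edges can always be glued. This gives the first half of Theorem \ref{treeable}.

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{treeable} a)]
Take $W$, $Y$ and an acyclic graph on $Y$ as in the definition of treeability. Orient the edges by a Borel linear order on $Y$. For an oriented edge $(y,y')$ there is a unique $g$ with $y=gy'$. By stationarity, Lemma \ref{coupling} and measurable selection, we obtain couplings $\kappa_{y,y'}$ of $\nu$ with itself under which $[x]=g[x']$.

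The bijection $p\mapsto p^{-1}w$ transfers the graph to an oriented spanning tree of $\eta(w)$. Given $w$, let $(x_p)_{p\in\eta(w)}$ be the Markov chain indexed by this tree in which each $x_p$ has law $\nu$ and, for each oriented edge $(p,q)$, the pair $(x_p,x_q)$ has law $\kappa_{p^{-1}w,q^{-1}w}$. Its law does not depend on a choice of root. Hence the law of $(w,\{(p,x_p)\,|\,p\in\eta(w)\})$ is invariant when $G$ acts on $w$ and on the points $p$, leaving the marks unchanged.

Along every edge we have $p[x_p]=q[x_q]$ almost surely. So, on an invariant set of full measure, $\pi':=p[x_p]$ does not depend on $p\in\eta(w)$, and $\pi'$ is equivariant. Given $w$, it has an enumeration with law $p_1(w)\nu$, which agrees with $\nu$ on $\I$.
\end{proof}

For the converse we build a stationary set that determines its own spanning tree. Let $\rho$ be a symmetric probability measure on $G$ whose support generates a dense subgroup. Let $s_t$, indexed by the non-empty finite words $t$ over $\N$, be independent with law $\rho$. Put
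\[
b_\emptyset:=e,\qquad b_{ti}:=b_ts_{ti},\qquad V:=\{b_t\,|\,t\text{ a finite word}\},\qquad\tau:=\gamma V,
\]
where $\gamma$ is independent of the $s_t$ and has a density with respect to $m$.

\begin{lemma}\label{tree}
The cr-set $\tau$ is stationary and obeys the zero-one law.
\end{lemma}

\begin{proof}
Regard $A\in\I$ as a class of countable sets, and put $h(g):=P(gV\in A)$. We have $V=\{e\}\cup\bigcup_is_iV_i$, where the pairs $(s_i,V_i)$ are independent and identically distributed. The event $\{gV\in A\}$ is invariant under permutations of these pairs. So $h(g)\in\{0,1\}$ by the Hewitt--Savage law.

Write $V=V'\cup s_1V_1$ with $V':=\{e\}\cup\bigcup_{i\geq2}s_iV_i$. Here $V'$ and $V_1$ are copies of $V$, and $V',V_1,s_1$ are independent. As $\rho$ is symmetric, $s_1^{-1}V=V_1\cup s_1^{-1}V'$ is strongly equal in law to $V$. By Fubini's theorem, almost surely
\[
1_A(gV)=h(g)=1_A(gs_1^{-1}V)\qquad\text{for $m$-almost all }g .
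\]
Replacing $g$ by $gs_1$ in the second equation gives $h(gs_1)=h(g)$ for almost all $g$. The elements $s$ with $h(\cdot\,s)=h$ almost everywhere form a closed subgroup. It has full $\rho$-measure, so it is $G$. Thus $h$ is almost everywhere equal to a constant in $\{0,1\}$, and $P(g\tau\in A)=\Ex h(g\gamma)$ equals this constant for every $g$.
\end{proof}

\begin{lemma}\label{independent}
If $G$ is not discrete, it contains a dense countable union $\Lambda$ of Cantor sets with the following property. If $a_1,\ldots,a_k\in\Lambda$ are distinct, then no product of factors $a_i^{\pm1}$ in which some index occurs exactly once equals $e$.
\end{lemma}

\begin{proof}
Each such equation has exactly one solution in the distinguished variable when the others are fixed. So it defines a closed nowhere dense subset of $G^k$. By Mycielski's theorem \cite{mycielski}, given countably many meagre relations on a perfect Polish space, there is a dense countable union of Cantor sets in which no tuple of distinct points satisfies any of them.
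\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{treeable} b)]
Let $\rho$ be the symmetrisation of an atomless probability measure of full support carried by $\Lambda$, and put $\Sigma:=\Lambda\cup\Lambda^{-1}$. Then $e\notin\Sigma$. If the words $t,t'$ are at distance $k\geq2$ in the index tree, then almost surely $b_t^{-1}b_{t'}=a_1^{\pm1}\cdots a_k^{\pm1}$ with distinct $a_i\in\Lambda$. By Lemma \ref{independent} this product is not in $\Sigma\cup\{e\}$, because one further factor can repeat at most one $a_i$. So joining $p,q\in\tau$ whenever $p^{-1}q\in\Sigma$ almost surely produces a spanning tree of $\tau$. This event is symmetric and $G$-invariant.

Suppose that $\tau$ has a realisation $[f]$ on $\Omega$. We may assume that $\Omega$ is free and that the event holds everywhere. The Borel set $\Omega_0:=\{\omega\,|\,e\in[f(\omega)]\}$ meets the orbit of $\omega$ in $\{p^{-1}\omega\,|\,p\in[f(\omega)]\}$. Join $\omega$ and $s\omega$ whenever both lie in $\Omega_0$ and $s\in\Sigma$. This is an acyclic Borel graph whose components are the traces of the orbits on $\Omega_0$.

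For any cross section $Y$, the map $y\mapsto f(y)(1)^{-1}y$ is a Borel reduction of the orbit relation on $Y$ to that on $\Omega_0$. A countable Borel equivalence relation that reduces to a treeable one is treeable \cite[Proposition 3.3]{jkl}. So $G$ is treeable, a contradiction. By Lemma \ref{tree}, $\tau$ is the required example.
\end{proof}

\subsection{Amenability and Poisson Factors}\label{sec-amenable}

The Markov chain of Section \ref{sec-trees} uses fresh randomness at every point of $\eta(w)$. We now remove it. As in Dye's theorem \cite{dye}, we work along an increasing sequence of finite equivalence relations. At each step a little more of the enumeration is fixed deterministically, while its average law hardly changes in total variation. The tool is a purification lemma of the kind introduced by Dvoretzky, Wald and Wolfowitz \cite{dww}.

\begin{lemma}\label{purify}
Let $\theta$ be uniformly distributed on $[0,1)$ under $\mu$, and let $\theta_N$ be the fractional part of $N\theta$. For $y\in Y$, let $I_1(y),I_2(y),\ldots$ partition $[0,1)$ into consecutive half-open intervals, possibly empty, with measurable endpoints. Let $\varphi_j$ be measurable maps from $Y$ to the unit ball of a separable Banach space. Then, in norm,
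\[
\lim_{N\to\infty}\int\sum_j1_{\{\theta_N\in I_j\}}\,\varphi_j\,d\mu=\int\sum_j|I_j|\,\varphi_j\,d\mu .
\]
\end{lemma}

\begin{proof}
The Riemann--Lebesgue lemma gives $\mu(B\cap\{\theta_N<t\})\to\int_Bt\,d\mu$ for measurable $B$ and constant $t\in[0,1]$. The same holds for a measurable function $t$, by squeezing it between simple functions. So each summand converges if $\varphi_j$ is simple, and by approximation in general. The terms with $j>J$ contribute at most $\mu(\theta_N\in\bigcup_{j>J}I_j)$. This converges to $\int\sum_{j>J}|I_j|\,d\mu$, which is small for large $J$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{amenable} a)]
Take $Y\subseteq W$ and $\mu$ as in Section \ref{sec-tools}. Since $G$ is amenable, the orbit relation on $Y$ is, off an invariant null set, the increasing union of Borel equivalence relations $R_n$ with finite classes \cite{cfw}. Let $R_0$ be equality.

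Write the points of $D:=Z\times Y$ as $a=(z_a,y_a)$. For $a,b\in D$ in one orbit, define $c(a,b)\in G$ by $a=c(a,b)\,b$. It depends only on $y_a$ and $y_b$. Put $a$ and $b$ in the same \emph{$n$-class} if, in addition, $y_a\,R_n\,y_b$. The $n$-classes are finite and increase to the traces of the orbits on $D$. For an $n$-class $F$, call $(x_a)_{a\in F}\in X^F$ \emph{coherent} if $[x_a]=c(a,b)[x_b]$ for all $a,b\in F$.

After discarding an invariant null set we may assume, for all $a,b$ in one orbit, that $\nu_{z_a}$ is carried by $\{\zeta=z_a\}$ and that
\begin{equation}\label{same}
\nu_{z_a}\text{ is trivial on }\I,\qquad c(a,b)\,\nu_{z_b}=\nu_{z_a}\text{ on }\I .
\end{equation}
Indeed, for fixed $y_a$ only countably many values $c(a,b)$ occur, so this follows from Lemma \ref{components}, Fubini's theorem and (\ref{null}). Fubini's theorem applies because the second condition is analytic, by Lemma \ref{coupling} b).

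\smallskip
\emph{Step 1: the inductive conditions.} For every $n$-class $F$ we construct a probability measure $Q^n_F$ on the coherent families in $X^F$, Borel in $F$. Let $\alpha^n_a$ be the law of $x_a$ under $Q_F^n$, and put $\beta^n_z:=\int\alpha^n_{(z,y)}\,\mu(dy)$. We start with $Q^0_{\{a\}}:=\nu_{z_a}$ and require, for $n\geq1$:
\begin{enumerate}
\item[(i)] If $F'\subseteq F$ is an $(n-1)$-class, the marginal of $Q^n_F$ on $X^{F'}$ is absolutely continuous with respect to $Q^{n-1}_{F'}$.
\item[(ii)] For $a,b\in F$ and $i\leq n$, the law of $x_a(i)$ under $Q^n_F$ is carried by a set of diameter at most $2^{-n}$, and the least $k$ with $x_a(i)=c(a,b)\,x_b(k)$ is $Q^n_F$-almost surely constant.
\item[(iii)] $\int\|\beta^n_z-\beta^{n-1}_z\|\,\lambda(dz)\leq2^{-n}$.
\end{enumerate}
Diameters refer to a complete metric on $S$, and $\|\cdot\|$ is the total variation norm. Condition (i) implies $\alpha^n_a\ll\nu_{z_a}$.

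\smallskip
\emph{Step 2: gluing.} Let the $n$-class $F$ be the union of the $(n-1)$-classes $F_1,\ldots,F_r$, and pick $a_l\in F_l$. The law of $c(a_1,a_l)\,x_{a_l}$ under $Q^{n-1}_{F_l}$ is absolutely continuous with respect to $c(a_1,a_l)\,\nu_{z_{a_l}}$. By (\ref{same}), all these laws therefore agree on $\I$. Lemma \ref{coupling} gives, for each $l\geq2$, a coupling of $Q^{n-1}_{F_1}$ and $Q^{n-1}_{F_l}$ with $[x_{a_1}]=c(a_1,a_l)[x_{a_l}]$. Join these couplings conditionally independently over $X^{F_1}$. We obtain a law $\hat Q_F$ on coherent families with marginals $Q^{n-1}_{F_l}$. By measurable selection we take such a law Borel in $F$.

\smallskip
\emph{Step 3: conditioning.} Fix a countable Borel partition of $S$ into sets of diameter at most $2^{-n}$. For $a,b\in F$ and $i\leq n$, record the piece containing $x_a(i)$ and the least index $k$ from (ii). These data divide the coherent families into countably many Borel cells $H_1^F,H_2^F,\ldots$, which we number in a Borel way by means of a Borel order on $D$. Cut $[0,1)$ into consecutive half-open intervals $I_j^F$ of lengths $\hat Q_F(H^F_j)$.

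The image of $\mu$ in the standard Borel space $Y/R_n$ has no atoms. So there is a uniformly distributed Borel function $\theta:Y\to[0,1)$ that is constant on $R_n$-classes. For an integer $N$ to be chosen, put
\[
Q^n_F:=\hat Q_F(\,\cdot\,|\,H^F_j)\qquad\text{if }\theta_N(y_a)\in I^F_j\text{ for }a\in F .
\]
The chosen cell has positive probability, and (i) and (ii) hold.

To obtain (iii), fix $z$. Let $F$ be the $n$-class of $a=(z,y)$ and put $I_j(y):=I_j^F$. Let $\varphi_j(y)$ be the law of $x_a$ under $\hat Q_F(\,\cdot\,|\,H_j^F)$, or $0$ if the cell is null. These measures are absolutely continuous with respect to $\nu_z$, so $\varphi_j$ is a measurable map into the unit ball of $L^1(\nu_z)$. Moreover
\[
\beta^n_z=\int\sum_j1_{\{\theta_N\in I_j\}}\,\varphi_j\,d\mu,\qquad
\beta^{n-1}_z=\int\sum_j|I_j|\,\varphi_j\,d\mu .
\]
By Lemma \ref{purify}, $\|\beta^n_z-\beta^{n-1}_z\|\to0$ as $N\to\infty$ for almost all $z$. Dominated convergence gives (iii) for large $N$.

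\smallskip
\emph{Step 4: the limit.} By (i) and (ii), the supports of the laws of $x_a(i)$ decrease with $n$ to a single point $f(a)(i)$. Thus $\alpha^n_a\to\delta_{f(a)}$ weakly, and $f:D\to X$ is Borel. Let $a,b$ lie in one orbit and fix $i$. By (i), the index $k$ in (ii) is the same for all large $n$. Continuity of the action gives $f(a)(i)=c(a,b)f(b)(k)$. Exchanging $a$ and $b$, we get $[f(a)]=c(a,b)[f(b)]$. Hence
\[
\tilde f(z,w):=p_1(w)\,f\big(p_1(w)^{-1}(z,w)\big)
\]
defines an equivariant cr-set on $Z\times W$.

\smallskip
\emph{Step 5: its law.} For almost all $z$, the measures $\beta^n_z\ll\nu_z$ converge in total variation by (iii). They also converge weakly to the law of $f(z,\cdot)$ under $\mu$. This law is therefore absolutely continuous with respect to $\nu_z$. It follows that the law of $f$ under $\lambda\otimes\mu$ is absolutely continuous with respect to $\nu$, and that $\zeta(f(a))=z_a$ almost everywhere. By (\ref{null}) and equivariance, $\zeta(\tilde f(z,w))=z$ almost surely.

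Let $A\in\I$ be $\nu$-null, and put $A^*:=\{x\,|\,m(\{g\,|\,gx\in A\})>0\}$. This set is $G$-invariant, and it is $\nu$-null by stationarity and Fubini's theorem. So $f\notin A^*$ almost everywhere, and $\tilde f\notin A^*$ almost surely by (\ref{null}). By invariance of the measure on $Z\times W$,
\[
P(\tilde f\in A)=\int P(g\tilde f\in A)\,m(dg)=\Ex\,m(\{g\,|\,g\tilde f\in A\})=0 .
\]
An arbitrary $A\in\I$ differs from some $\{\zeta\in B\}$ by a symmetric null set. Hence $P(\tilde f\in A)=\lambda(B)=\nu(A)$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{amenable} b)]
Let $W$ be the Poisson system. If $[f]$ is a realisation on $W$, then $\zeta\circ f$ is a factor map onto $Z$. Conversely, suppose that $Z$ is a factor of $W$. Cutting $[0,\infty)$ into two parts of infinite measure shows that $W\cong W\times W$. So $Z\times W$ is a factor of $W$, and a) applies.
\end{proof}

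\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{euclid}]
Apply Theorem \ref{amenable} a) with $W$ the homogeneous Poisson process on $\R^d$, which is a free system. Then apply Proposition \ref{superposition}. Under the zero-one law, $Z$ is a point.
\end{proof}

For part c) we use the known fact that a spectral gap excludes non-trivial invariant maps into tail equivalence classes; compare Jones and Schmidt \cite{jones}.

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{amenable} c)]
The set $\Lambda$ of Lemma \ref{independent} contains uncountably many disjoint Cantor sets, so it contains one, $K$, of Haar measure zero. Fix a homeomorphism $\varphi:(\mathbb Z/2)^\N\to K$, and let $\Gamma\subseteq(\mathbb Z/2)^\N$ be the subgroup of finitely supported sequences. Let $u$ be uniform on $(\mathbb Z/2)^\N$. Let $\Pi_\gamma$, $\gamma\in\Gamma$, be Poisson processes on $G$ with left Haar intensity, independent of each other and of $u$. Put
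\[
\pi:=\bigcup_{\gamma\in\Gamma}\big(\Pi_\gamma\cup\Pi_\gamma\,\varphi(u+\gamma)\big).
\]
This set is stationary. It is unchanged by the maps $(u,(\Pi_\gamma))\mapsto(u+\delta,(\Pi_{\gamma+\delta}))$, $\delta\in\Gamma$. This action of $\Gamma$ is the product of an ergodic action and a mixing one, so it is ergodic. Hence $\pi$ obeys the zero-one law.

For countable $M\subseteq G$ put $\Delta(M):=\varphi^{-1}(K\cap M^{-1}M)$, so that $\Delta(gM)=\Delta(M)$. We claim that $\Delta(\pi)=u+\Gamma$ almost surely. Since $K$ is null, points $p,q\in\pi$ arising from different Poisson points have $p^{-1}q\notin K$ almost surely. For points arising from the same Poisson point, note that $e\notin K$, and that $a,a^{-1}\in K$ forces $a=a^{-1}$, by Lemma \ref{independent}. This proves the claim.

Suppose that $[f]$ is a realisation of $\pi$ on the Poisson system. On an invariant set of full measure, $\Delta([f(\omega)])$ is a coset of $\Gamma$. Choose a Borel representative $v(\omega)=(v_n(\omega))_n$. Then $v(g\omega)$ and $v(\omega)$ differ in finitely many coordinates, so
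\[
\ell_n(g):=\|v_n\circ g-v_n\|_2\to0\qquad\text{for every }g\in G .
\]
The functions $\ell_n$ are continuous, symmetric and subadditive. By Baire's theorem the convergence is therefore uniform on compact sets.

By the chaos expansion \cite[Chapter 18]{last} and Fell's absorption principle, the representation of $G$ on the centred square-integrable functions of the Poisson system is contained in a multiple of the regular representation. As $G$ is not amenable, it has no almost invariant unit vectors \cite[Appendix G]{bhv}. Hence the variance of $v_n$ tends to $0$.

By the Borel--Cantelli lemma there are deterministic $n_1<n_2<\cdots$ and $\varepsilon_k\in\{0,1\}$ such that, almost surely, $v_{n_k}=\varepsilon_k$ for all large $k$. This is a property of the coset, so it defines a symmetric event. It has probability $1$ for $[f]$ and probability $0$ for $\pi$, a contradiction.
\end{proof}

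\subsection{Hitting Functions}\label{sec-hitting}

We prove Theorem \ref{choquet} by finding enough random measures below $T$ and sampling from them. The matching step follows the idea of Artstein's selection theorem \cite{artstein}. Continuity from below plays the role that the Fatou property has in Delbaen's representation of risk measures \cite{delbaen}.

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{choquet}]
Hitting functions are completely alternating and continuous from below. If $\pi=[x]$, then $T_\pi$ vanishes on the null sets of $\sum_k2^{-k}P(x(k)\in\cdot\,)$.

Conversely, let $T$ have the three properties, and let $\chi$ be the finite measure. For each finite Borel partition of $S$, inclusion-exclusion gives a unique law of a random set of cells that meets every union $A$ of cells with probability $T(A)$. These laws are consistent under refinement. Kolmogorov's theorem gives a probability space $(\Omega,P)$ and events $H_A$, $A\in\mathcal S$, with
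\[
P(H_A)=T(A),\qquad H_{A\cup B}=H_A\cup H_B\quad\text{almost surely}.
\]
In particular $T$ is monotone and subadditive. Call a kernel $\xi$ from $\Omega$ to $S$ \emph{admissible} if $\xi(A)\leq1_{H_A}$ almost surely for each $A\in\mathcal S$. We claim that
\begin{equation}\label{core}
T(A_0)=\sup\{\Ex\,\xi(A_0)\,|\,\xi\text{ admissible}\}\qquad\text{for all }A_0\in\mathcal S .
\end{equation}

Put $t_k:=\inf\{T(B)+2^k\chi(A_0\setminus B)\,|\,B\in\mathcal S,\ B\subseteq A_0\}\leq T(A_0)$, and let $B_k$ attain the infimum up to $1/k$. Then $\sum_k\chi(A_0\setminus B_k)<\infty$, so $A_0\setminus\liminf B_k$ is $\chi$-null. By continuity from below,
\[
T(A_0)=T(\liminf B_k)\leq\liminf T(B_k)\leq\liminf t_k .
\]
It therefore suffices to find an admissible $\xi$ with $\Ex\,\xi(A_0)\geq t_k$.

Let $\mathcal P$ be a finite Borel partition refining $\{A_0,A_0^c\}$, and put $\sigma(\omega):=\{C\in\mathcal P\,|\,\omega\in H_C\}$. Form a network as follows. The source is joined to each $s\subseteq\mathcal P$ with capacity $P(\sigma=s)$. Each $s$ is joined to every cell $C\in s$ with $C\subseteq A_0$, with infinite capacity. Each cell $C\subseteq A_0$ is joined to the sink with capacity $2^k\chi(C)$.

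Consider a cut of finite capacity, and let $B\subseteq A_0$ be the union of the cells whose edges to the sink are not cut. The cut contains the source edge of every $s$ having a cell in $B$. So its capacity is at least $T(B)+2^k\chi(A_0\setminus B)\geq t_k$. By the max-flow min-cut theorem there is a flow of value at least $t_k$. On $\{\sigma=s\}$, let $\xi_{\mathcal P}(A)$ be the flow from $s$ into the cells of $A$, divided by $P(\sigma=s)$. This is additive on unions $A$ of cells, and
\begin{equation}\label{flow}
0\leq\xi_{\mathcal P}(A)\leq1_{H_A},\qquad\Ex\,\xi_{\mathcal P}(A)\leq2^k\chi(A),\qquad\Ex\,\xi_{\mathcal P}(A_0)\geq t_k .
\end{equation}
Take weak limits in $L^2(P)$ along an ultrafilter on the partitions that extends the refinement filter. We get an additive map $\xi:\mathcal S\to L^2(P)$ satisfying (\ref{flow}). The middle inequality makes it countably additive in $L^1(P)$. As $S$ is Polish, the usual construction of regular conditional distributions gives a version that is a kernel. This proves (\ref{core}).

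The measures $\Ex\,\xi$ with $\xi$ admissible lie in the separable space $L^1(\chi)$. Choose admissible $\xi_n$ whose expectations are dense among them. Since $\xi_n(A)\leq1_{H_A}$, equation (\ref{core}) gives, for every $A\in\mathcal S$,
\[
T(A)=\sup_n\Ex\,\xi_n(A)\leq P(\xi_n(A)>0\text{ for some }n)\leq T(A).
\]
Given $\omega$, make infinitely many independent draws from each subprobability measure $\xi_n(\omega,\cdot)$, the missing mass yielding no point. The points drawn form a constructive cr-set. Almost surely it hits $A$ exactly when some $\xi_n(A)$ is positive, so its hitting function is $T$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{weak}]
a) The hitting function determines $\nu$ on $\mathcal H$ \cite{herriger}, so Lemma \ref{factor} applies with $\mathcal A=\mathcal H$. Let $W$ be a free $G$-system. Given $(z,w)\in Z\times W$, attach to the points $p\in\eta(w)$ independent marks $x_p$ with laws $\nu_{p^{-1}z}$. This defines a $G$-system on which $\pi':=\bigcup_{p\in\eta(w)}p[x_p]$ is equivariant.

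Fix $A\in\mathcal S$. By Lemma \ref{factor} there is a Borel set $B\subseteq Z$ such that $\{[x]\cap A\neq\emptyset\}=\{\zeta\in B\}$ holds $g\nu$-almost surely for every $g$. Given $w$, each $px_p$ has law $p\nu$ and satisfies $\zeta(px_p)=z$ almost surely. So, almost surely, $\pi'$ hits $A$ exactly when $z\in B$. Hence $T_{\pi'}(A)=\lambda(B)=T_\pi(A)$, and $P_{\pi'}=P_\pi$.

b) The conditions are necessary, because the intensity measure of each point process is a multiple of Haar measure. They are sufficient by Theorem \ref{choquet}, part a) and Proposition \ref{superposition}.
\end{proof}

\bigskip
\noindent{\bf Discussion of Example \ref{unit}.}

\smallskip
\noindent Fix $o\in S$ with compact stabiliser $K$, and let $a\in G$ move $o$ by distance $1$. Let $\rho$ be the law of $kak'$, with $k,k'$ independent and uniform on $K$. As $K$ is transitive on spheres around $o$, the measure $\rho$ is symmetric, and its support $KaK$ generates $G$. With $\tau$ as in Lemma \ref{tree} we have $\pi=\tau o$. So $\pi$ is stationary and obeys the zero-one law. The assertions for $\R^d$ and $\Hy^2$ follow from Theorem \ref{amenable} b), Theorem \ref{treeable} a) and Proposition \ref{superposition}.

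Two spheres with different centres meet in a set of surface measure zero. By induction along paths of the index tree, almost surely all points of $\pi$ are distinct, and only a parent and its child are at distance $1$. Thus the unit distance graph of $\pi$ is a tree.

Suppose that $[f]$ is a realisation on a system $\Omega$, which we may take to be free. The quotient of $\{\omega\,|\,o\in[f(\omega)]\}$ by the compact group $K$ is a standard Borel space. The map $go\mapsto Kg^{-1}\omega$ identifies $[f(\omega)]$ with the trace of the orbit of $\omega$ on this quotient. The proof of Theorem \ref{treeable} b), with the quotient in place of $\Omega_0$, now shows that $G$ is treeable. This is false for $\mathrm{Isom}(\Hy^d)$ with $d\geq3$.

\end{document}
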